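\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\vl}{\mathcal{V}}
\newcommand{\vb}{\mathbf{V}}
\newcommand{\xb}{\mathbf{X}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
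\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}
\newcommand{\ov}{\overline}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dimh}{\dim_{\operatorname{H}}}

\title[Specification and synchronisation of unique $q$-expansions]{Specification and synchronisation of unique $q$-expansions: local dimensions and typical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\vb_q,\si)$ be the subshift associated with the unique expansions in base $q$ over the alphabet $\set{0,\ldots,M}$. Alcaraz Barrera studied the bases for which this subshift has specification or is synchronised. We remove the strong irreducibility hypothesis from his criterion for specification, and extend the classification to all bases of positive entropy. We then prove an analogue of Schmeling's theorem on $\beta$-shifts. Specification, synchronisation without specification, and transitivity without synchronisation each occur with the largest possible Hausdorff dimension in every interval of bases. The last behaviour is typical both in measure and in category. We also show that the gap needed to join two words of length $n$ obeys a logarithm law, and we compute the dimension spectrum of its linear growth rate.
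\end{abstract}
\maketitle

\section{Introduction}

\noindent Expansions in non-integer bases go back to R\'enyi \cite{Ren} and Parry \cite{Par60}. Fix $M\in\N$ and $q\in(1,M+1]$. A sequence $x\in\Sigma_M=\set{0,\ldots,M}^{\N}$ is a \emph{$q$-expansion} of the number $\pi_q(x)=\sum_{i\ge1}x_iq^{-i}$. The greedy expansions generate the $\beta$-shift, whose dynamics can be read off from the quasi-greedy expansion $\al(q)$ of $1$. Blanchard \cite{Bla} sorted the $\beta$-shifts into five classes, and Schmeling \cite{Sch} measured them. Both specification and synchronisation without specification occur on sets of bases of Hausdorff dimension one, while a typical $\beta$-shift, in measure or in category, is not synchronised.

Numbers with a unique expansion lead instead to the \emph{symmetric $q$-shift}
\[
\vb_q=\set{x\in\Sigma_M:\ov{\al(q)}\lle\si^n(x)\lle\al(q)\text{ for all }n\ge0},
\]
where the bar replaces each digit $j$ by $M-j$. It suffices to consider bases in $\vl=\set{q:\al(q)\in\vb_q}$. The entropy $H(q)=h_{\rm top}(\vb_q)$ is a devil's staircase, positive exactly when $q$ exceeds the Komornik--Loreti constant $q_{KL}$. Its \emph{bifurcation set} is
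\[
\B=\set{q:H(p)\ne H(q)\text{ for all }p\neq q}.
\]
Above the \emph{transitive base} $q_T$, the subshift $\vb_q$ with $q\in\vl$ is transitive exactly when $q$ lies in the set $\I$ of bases whose expansion $\al(q)$ is irreducible \cite{ABK}. These notions are recalled in Section \ref{sec:prelim}.

Alcaraz Barrera \cite{AB} considered the sets $\C_3'$ and $\C_4'$ of $q\in\vl$ for which $\vb_q$ has specification or is synchronised, respectively, and the set $\C_5'=\vl\setminus\C_4'$. His main theorem characterises $\C_3'$ by two conditions: $\al(q)$ is \emph{strongly irreducible}, and its orbit stays away from $\ov{\al(q)}$. It characterises $\C_4'$ by irreducibility and non-density of that orbit, and it states that $\dimh\C_4'=\dimh\C_5'=1$. The dimension of $\C'_4$ is obtained there from its subset $\C'_3$, using bases near $M+1$. This leaves open the size of $\C_4'\setminus\C_3'$, the size of the classes in a given interval, and the behaviour of a typical base. The range $(q_{KL},q_T)$, where $\vb_q$ is not transitive, is the subject of \cite[Question 7.2]{AB}.

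We treat all $q>q_{KL}$ together. By Proposition \ref{pr:model}, $\vb_q$ contains exactly one transitive subshift $\xb_q$ of entropy $H(q)$. The only exception is one base for each odd $M\ge3$, where there are two and we make a definite choice. In particular $\xb_q=\vb_q$ whenever $\vb_q$ is transitive. Let $g_n(q)$ be the least $k$ such that any two words of length $n$ in $\xb_q$ can be joined by a word of length at most $k$. Define $s_n(q)$ in the same way with length exactly $k$, as in \cite{AB}. Thus $\xb_q$ has \emph{almost specification}, in the sense of \cite{AB}, when $g_n(q)$ is bounded.

\begin{definition}
We split $\B$ into the classes
\begin{align*}
\D_3&=\set{q\in\B:\xb_q\text{ has almost specification}},\\
\D_4&=\set{q\in\B:\xb_q\text{ is synchronised}}\setminus\D_3,\\
\D_5&=\set{q\in\B:\xb_q\text{ is not synchronised}}.
\end{align*}
For an open interval $J$ which meets $\B$ we put $D(J)=\sup\set{H(q)/\log q:q\in\B\cap J}$.
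\end{definition}

Above $q_T$ these classes coincide with $\C_3'\cap\B$, $\C_4'\setminus\C_3'$ and $\C_5'\cap\I$. The number $D(J)$ is the Hausdorff dimension of $\B\cap J$ (compare \cite{KKLL,AK2}). Since $\vl$ is Lebesgue null, we measure sets of bases by the Stieltjes measure $dH$, which is carried by $\B$. Logarithms are natural throughout. Our main results are the following.

\begin{main}\label{th:1}
Let $M\in\N$ and $q\in(q_{KL},M+1]$.
\begin{enumerate}[$i)$]
\item If $q\in\vl$ and $q>q_T$, then $\vb_q$ has specification if and only if $\al(q)$ is irreducible and some prefix of $\ov{\al(q)}$ is not a factor of $\al(q)$. If $\al(q)$ is irreducible and specification fails, then
\[
s_n(q)\sim\frac1{H(q)}\max_{j\le n}\log\frac1{\delta_j},\qquad\text{where }\ \delta_j=\sum_{i\ge1}\bigl(\al_{j+i}(q)-\ov{\al_i(q)}\bigr)e^{-iH(q)}.
\]
\item If $q\notin\B$, then $\xb_q$ has almost specification. If $q\in\B$, then $\xb_q$ has almost specification if and only if some prefix of $\ov{\al(q)}$ is not a factor of $\al(q)$, and it is synchronised if and only if the orbit of $\al(q)$ is not dense in $\xb_q$.
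\item $\xb_q$ is mixing if and only if $H(q)>\frac12\log2$. In that case almost specification and specification are equivalent.
\end{enumerate}
\end{main}

\begin{main}\label{th:2}
Let $M\in\N$ and let $J$ be an open interval which meets $\B$.
\begin{enumerate}[$i)$]
\item $\dimh(\D_3\cap J)=\dimh(\D_4\cap J)=\dimh(\D_5\cap J)=D(J)$.
\item For every $\theta\in[0,\f]$,
\[
\dimh\set{q\in\B\cap J:\limsup_{n\to\f}\frac{g_n(q)}n=\theta}=\frac{D(J)}{1+\theta}.
\]
\item For $dH$-almost every $q$, the sequence $\al(q)$ is generic for the measure of maximal entropy of $\xb_q$, the base $q$ lies in $\D_5$, and
\[
\lim_{n\to\f}\frac{g_n(q)}{\log n}=\frac1{H(q)}.
\]
\item The set of $q\in\D_5$ with $\limsup_n g_n(q)/n=\f$ is residual in $\ov\B$.
\end{enumerate}
For bases with $H(q)>\frac12\log 2$, and in particular for $q>q_T$, one may replace $g_n$ by $s_n$.
\end{main}

\begin{corollary}\label{cor}
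If an open interval $J\subset(q_T,\f)$ meets $\B$, then each of $\C_3'$, $\C_4'\setminus\C_3'$ and $\C_5'\cap\I$ has dimension $D(J)$ in $J$. In particular all three sets have dimension one. Moreover, $\dimh(\C_5'\cap J)=\dimh(\vl\cap J)$ for every open interval $J$.
\end{corollary}

Our method is to parametrise by the slope $\la=e^{H(q)}$ and to realise $\xb_q$ through a symmetric linear mod one map. Constant slope models go back to Parry and to Milnor and Thurston \cite{MT}, and for $M=1$ the link between unique expansions and unimodal maps is due to Allouche and Cosnard \cite{AC}. Transitive subshifts of full entropy on the plateaus of $H$ were found in \cite{ABK}; see also \cite{All}. For linear mod one maps, specification was studied by Buzzi \cite{Buz}. For slopes greater than two, Carapezza, L\'opez and Robertson \cite{CLR} proved the lexicographic criterion which corresponds to the first assertion of Theorem \ref{th:1}. Oguchi and Shinoda \cite{OS} and Takahasi \cite{Tak} obtained dimension results for specification in the two-parameter family, but these do not determine the dimension on the symmetric curve needed here. Our proof of genericity follows the method of Faller and Pfister \cite{FP}; for tent maps see Bruin \cite{Bru}. The factor $1/(1+\theta)$ is familiar from shrinking target problems for $\beta$-expansions \cite{PS,LPWW}, and Proposition \ref{pr:transfer} is akin to Tiozzo's result \cite{Tio} on the H\"older exponent of entropy. The proofs do not rely on the results of \cite{AB}.

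Section \ref{sec:prelim} collects known facts and Section \ref{sec:model} builds the linear model. Theorem \ref{th:1} is proved in Section \ref{sec:spec}. In Section \ref{sec:slope} we vary the slope, and in Section \ref{sec:typical} we describe typical bases. Section \ref{sec:hd} contains the dimension estimates and completes the proof of Theorem \ref{th:2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic dynamics}
We write $\La(X)$ for the language of a subshift $X$ and $\La_n(X)$ for its words of length $n$. The word $w^+$ (respectively $w^-$) is $w$ with its last digit increased (decreased) by one. A word $y$ \emph{joins} $u$ to $v$ if $uyv\in\La(X)$. The subshift is \emph{transitive} if any two words can be joined, and \emph{mixing} if they can be joined by words of every large length. It has \emph{specification} if one length serves for all pairs. A transitive subshift is \emph{synchronised} if it has a \emph{synchronising} word $z$, meaning that $uz,zv\in\La(X)$ implies $uzv\in\La(X)$.

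Entropy is upper semicontinuous on the invariant measures of $\Sigma_M$. Hence the entropy of a decreasing intersection of subshifts is the limit of their entropies. We also use the following consequence of the proof of the variational principle \cite[Theorem 8.6]{Wal}.

\begin{lemma}\label{lem:mis}
Let $E_n\subset\La_n(X)$ be non-empty for infinitely many $n$. Suppose that a word $y$ has frequency at least $t$ in each word of $E_n$. Then $X$ carries an invariant measure $\mu$ with $\mu[y]\ge t$ and $h(\mu)\ge\limsup_n\frac1n\log\#E_n$. The same holds with ``at most $t$'' and $\mu[y]\le t$.
\end{lemma}

\subsection{Hausdorff dimension}
Besides the mass distribution principle, we need the mass transference principle of Beresnevich and Velani \cite{BV} in the following form.

\begin{theorem}\label{th:mtp}
Let $W$ be an interval, $0<\kappa<1$, and let $B_i=(x_i-r_i,x_i+r_i)$ with $r_i\to0$. If almost every point of $W$ lies in infinitely many of the intervals $(x_i-r_i^\kappa,x_i+r_i^\kappa)$, then $\mathcal H^\kappa(W\cap\limsup_iB_i)=\f$.
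\end{theorem}

\subsection{Expansions in non-integer bases}
The map $q\mapsto\al(q)$ is an increasing bijection from $(1,M+1]$ onto the sequences $a$ which do not end in $0^\f$ and satisfy $\si^n(a)\lle a$ for all $n$. If all shifts of $x$ are $\lle\al(q)$, then $\pi_q(x)\le1$ \cite{Par60}. Put
\[
\vb=\set{a\in\Sigma_M:\ov a\lle\si^n(a)\lle a\text{ for all }n\ge0}=\al(\vl).
\]
A sequence $a\in\vb$ is \emph{irreducible} if $a_1\ldots a_j(\ov{a_1\ldots a_j}^{\,+})^\f\prec a$ whenever $(a_1\ldots a_j^-)^\f\in\vb$. The base $q_T$ is given by $\al(q_T)=(k+1)k^\f$ if $M=2k$, and by $\al(q_T)=(k+1)((k+1)k)^\f$ if $M=2k+1$.

The function $H$ is continuous and non-decreasing, and $H(q)>0$ if and only if $q>q_{KL}$ \cite{KKL,AK1}. By \cite[Theorems 1 and 3]{ABK}, for $q\in\vl$ the subshift $\vb_q$ is transitive if and only if $q\in\I\cup\set{q_T}$, and $\ov\B$ is a Cantor set. The set $\ov\B\setminus\B$ consists of endpoints of plateaus of $H$, so it is countable.

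\begin{lemma}\label{lem:q}
Let $q_+<M+1$. There is $C$ such that if $q<q'\le q_+$ lie in $\vl$, and $\al(q)$ and $\al(q')$ first differ at position $n$, then $C^{-1}(q')^{-n}\le q'-q\le C(q')^{-n}$.
\end{lemma}
\begin{proof}
Write $\al=\al(q)$ and $\al'=\al(q')$. As $\al_1\ge1$ and $\min\vl>1$, the number $\pi_q(\al)-\pi_{q'}(\al)$ is comparable to $q'-q$. It equals
\[
\pi_{q'}(\al')-\pi_{q'}(\al)=(q')^{-n}\bigl(\al'_n-\al_n+\pi_{q'}(\si^n\al')-\pi_{q'}(\si^n\al)\bigr).
\]
The bracket is bounded above. Since $\pi_{q'}(\si^n\al)\le1$ and $\pi_{q'}(\ov{\si^n\al'})\le1$, it is at least $M/(q_+-1)-1>0$.
\end{proof}

\section{A linear model for symmetric $q$-shifts}\label{sec:model}

\noindent Put $I=(-\frac12,\frac12)$ and $e(j)=j-M/2$. For $\la\in(1,M+1]$ and $x\in(-\frac12,\frac12]$, exactly one \emph{digit} $j\in\set{0,\ldots,M}$ satisfies $\la x-e(j)\in(-\frac12,\frac12]$. We set $Tx=T_\la x=\la x-e(j)$. Up to a translation, this is the map $x\mapsto\la x+(1-\la-M)/2\pmod1$. Away from its finitely many discontinuities, $T(-x)=-Tx$. When we consider images of intervals under $T$, we ignore finite sets.

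Let $a(\la)=(a_i)$ be the digit sequence of the orbit of $\frac12$, and put
\[
\ph_n=\ph_n(\la)=T^n(\tfrac12),\qquad\delta_n=\ph_n+\tfrac12>0,\qquad\Delta_n=\min_{0\le j\le n}\delta_j .
\]
We call $\la$ \emph{critical of order $n$} if $n\ge1$ is least with $\ph_n=\frac12$. If there is no such $n$ we call $\la$ \emph{regular}, and we write $\Reg$ for the set of regular slopes. For a word $w$ let
\[
I_\la(w)=I(w)=\Bigl\{x\in I:\la^kx-\sum_{i\le k}\la^{k-i}e(w_i)\in I\text{ for }1\le k\le|w|\Bigr\}.
\]
This is an open interval of length at most $\la^{-|w|}$, on which $T^{|w|}$ is affine. The interval $I(a_1\ldots a_n)$ is non-empty and has right endpoint $\frac12$, and $I(\ov w)=-I(w)$. Let $Z_\la$ be the subshift with language $\set{w:I(w)\ne\emptyset}$. The following facts about linear mod one maps are classical. Part $i)$ is due to Hofbauer \cite{Hof79}, and part $ii)$ to Parry \cite{Par64}, Halfin \cite{Hal} and Hofbauer \cite{Hof80}; see also \cite{CLR,FP}.

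\begin{theorem}\label{th:classical}
Let $\la\in(1,M+1]$ and $a=a(\la)$.
\begin{enumerate}[$i)$]
\item $Z_\la=\set{x:\ov a\lle\si^n(x)\lle a\text{ for all }n\ge0}$. A word lies in $\La(Z_\la)$ if and only if each of its suffixes lies weakly between the prefixes of $\ov a$ and $a$ of the same length.
\item $Z_\la$ has entropy $\log\la$ and a unique measure of maximal entropy $\mu_\la$. This measure is the coding of a $T$-invariant measure with a density of bounded variation. For regular $\la$ the function
\[
h_\la(x)=\sum_{k\ge0}\la^{-k}\bigl(\mathbf 1_{\{x<\ph_k\}}-\mathbf 1_{\{x<-\ph_k\}}\bigr)
\]
is non-negative on $I$ and proportional to that density.
\end{enumerate}
\end{theorem}

In particular $a(\la)\in\vb$. Hence there is a unique base $Q(\la)\in\vl$ with $\al(Q(\la))=a(\la)$, and it satisfies $\vb_{Q(\la)}=Z_\la$ and $H(Q(\la))=\log\la$.

\subsection{The transitive part}
The folded map $f(y)=|Ty|=\operatorname{dist}(\la y,\mathbb Z+M/2)$ is continuous on $[0,\frac12]$ and has slopes $\pm\la$.

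Suppose that $\la>2$. An interval containing two turning points is mapped onto $[0,\frac12]$, and any other interval grows by a factor of at least $\la/2$. So every interval is eventually mapped onto $[0,\frac12]$. In this case we put $p=1$ and $K'=[0,\frac12]$.

Suppose that $\la\le2$. Then $f(y)=|\la y-\frac12|$ for odd $M$, and $f(y)=\min\set{\la y,1-\la y}$ for even $M$. On its core, which is $[0,\frac12]$ or $[1-\frac\la2,\frac12]$ respectively, $f$ is a tent map of slope $\la$. Let $p$ be the power of two with $\sqrt2<\la^p\le2$. We recall the renormalisation of tent maps \cite[Chapter 3]{BB}. The map $f$ cyclically permutes $p$ closed intervals with disjoint interiors. Their union $K'$ contains the endpoints of the core, and the turning point is interior to one of them. On each of them $f^p$ is conjugate to the tent map of slope $\la^p$ on its core, and it eventually maps every subinterval onto the whole interval.

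In both cases let $K=K'\cup-K'$. Then $T(K)=K$, and $K$ contains one-sided neighbourhoods of $\pm\frac12$. Moreover $p=1$ if and only if $\la>\sqrt2$.

\begin{lemma}\label{lem:cover}
Fix $\la$ and $\ep>0$. There is $C$ such that, for every interval $A\subset I$ and every $k\ge(1+\ep)\log_\la(1/|A|)+C$,
\begin{equation}\label{eq:cover}
T^kA\cup\dots\cup T^{k+p-1}A\supset K.
\end{equation}
\end{lemma}
\begin{proof}
Since $\la>1$, some image of $A$ contains a neighbourhood of a discontinuity. The next image contains $E\cup-E$ for some interval $E=(\frac12-\eta,\frac12)\subset K'$. As $T^k(E\cup-E)=f^kE\cup-f^kE$, the inclusion \eqref{eq:cover} holds for all $k$ beyond some bound depending on $A$.

Choose $m$ with $\la^m/2\ge\la^{m/(1+\ep)}$. Let $\gamma$ be the least length of a non-empty interval $I(w)$ with $|w|=m$. If $|A|\le\gamma$, then $A$ meets at most two of these intervals, so $T^mA$ contains an interval of length at least $\la^{m/(1+\ep)}|A|$. Therefore, after at most $(1+\ep)\log_\la(1/|A|)+m$ steps, the image of $A$ contains an interval of length $\gamma$. It then contains one of the finitely many intervals of a fixed grid of mesh $\gamma/2$, and we apply the first paragraph to these.
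\end{proof}

Let $Y_\la\subset Z_\la$ be the subshift whose words are those $w$ for which $I(w)\cap K$ has positive length. It is invariant under reflection and contains $a(\la)$. Fix a prefix $u_*$ of $a(\la)$ with $I(u_*)\subset K$.

\begin{lemma}\label{lem:core}
\leavevmode
\begin{enumerate}[$i)$]
\item Every word of $Z_\la$ beginning with $u_*$ lies in $\La(Y_\la)$. There is $C_*$ such that every $v\in\La(Y_\la)$ has an extension $u_*yv\in\La(Z_\la)$ with $|u_*y|\le C_*$.
\item $Y_\la$ is transitive, and it is mixing if and only if $\la>\sqrt2$.
\item $Y_\la$ is the support of $\mu_\la$, and it is the only transitive subshift of $Z_\la$ with entropy $\log\la$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of $i)$ is clear, and the second is Lemma \ref{lem:cover} for $A=T^{|u_*|}I(u_*)$. The same lemma gives transitivity, and mixing when $p=1$. If $p>1$, take $u$ with $I(u)$ inside one of the $p$ intervals of $K'$. All words joining $u$ to itself have the same length modulo $p$, so $Y_\la$ is not mixing.

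The intervals $I(w)$ with $w\in\La_n(Y_\la)$ cover $K$, so $Y_\la$ has entropy $\log\la$ and carries $\mu_\la$. The density in Theorem \ref{th:classical} is bounded away from zero on some interval, and the images of this interval cover $K$. Thus $\mu_\la$ has support $Y_\la$. A transitive subshift $Y\subset Z_\la$ of entropy $\log\la$ carries $\mu_\la$, so it contains $Y_\la$. Every word of $Y$ can then follow $u_*$, and $i)$ gives $Y=Y_\la$.
\end{proof}

\subsection{From slopes to bases}

\begin{lemma}\label{lem:a}
There are finitely many critical slopes of each order. The map $\la\mapsto a(\la)$ is strictly increasing and left continuous. The word $a_1\ldots a_n$ is constant near any slope which is not critical of order at most $n$. If $\la$ is critical of order $n$ and $w=a_1\ldots a_n$, then $a(\la)=w^\f$. If in addition $\la<M+1$, the right limit $a(\la+)$ begins with $w^+$ and satisfies $a(\la+)\lle w^+\ov w^{\,\f}$.
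\end{lemma}
\begin{proof}
A critical slope of order $n$ is a root of one of finitely many non-constant polynomials. If $a(\la)\lge a(\la')$, then $Z_\la\supset Z_{\la'}$, and comparing entropies gives $\la\ge\la'$. This proves strict monotonicity. Local constancy holds because $\ph_1,\ldots,\ph_n\in I$ is an open condition.

Let $\la$ be critical of order $n$. Clearly $a(\la)=w^\f$. Call $x\in\Sigma_M$ a \emph{coding} of $\sum_ie(x_i)\la^{-i}$ if $|\sum_ie(x_{k+i})\la^{-i}|\le\frac12$ for all $k\ge0$. The one-sided limits $a(\la\pm)$ are codings of $\frac12$. Since $\ph_1,\ldots,\ph_{n-1}\in I$, a coding of $\frac12$ is either $w$ followed by a coding of $\frac12$, or $w^+$ followed by a coding of $-\frac12$. So all codings of $\frac12$ are $\lge w^\f$, and by symmetry all codings of $-\frac12$ are $\lle\ov w^{\,\f}$. Monotonicity now gives $a(\la-)=w^\f$.

A sequence which begins with $w$ and dominates its shifts is $\lle w^\f$. Hence $a(\la')$ does not begin with $w$ when $\la'>\la$. So $a(\la+)$ is $w^+$ followed by a coding of $-\frac12$.
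\end{proof}

For $q>q_{KL}$ we define $\xb_q=Y_\la$, where $\la=e^{H(q)}$.

\begin{proposition}\label{pr:model}
Let $q\in(q_{KL},M+1]$ and $\la=e^{H(q)}$.
\begin{enumerate}[$i)$]
\item Either $q=Q(\la)$, or $\la<M+1$ is critical with $a(\la)=w^\f$ as in Lemma \ref{lem:a}, and $\al(q)$ begins with $w^+$ and satisfies $\al(q)\lle w^+\ov w^{\,\f}$. The map $Q$ is a homeomorphism from $\Reg$ onto $\B\setminus\set{M+1}$.
\item $\xb_q$ is a transitive subshift of $\vb_q$ with entropy $H(q)$. It is the only one, unless $M=2k+1\ge3$ and $\al(q)=(k+2)k^\f$, in which case there are exactly two.
\item If $q\in\vl$ and $q>q_T$, then $q\in\I$ if and only if $q=Q(\la)$. In this case $\la>\sqrt2$ and $\vb_q=Z_\la=Y_\la$.
\end{enumerate}
\end{proposition}
\begin{proof}
$i)$ Comparing entropies gives $a(\la')\prec\al(q)\prec a(\la'')$ whenever $\la'<\la<\la''$. Hence $a(\la)\lle\al(q)$, and $\al(q)\lle a(\la+)$ if $\la<M+1$. Lemma \ref{lem:a} yields the alternative. So $H$ takes the value $\log\la$ only once when $\la$ is regular. When $\la<M+1$ is critical, $H$ also takes this value at the base with expansion $a(\la+)$. Thus $Q(\Reg)=\B\setminus\set{M+1}$. The map $Q$ is continuous at regular slopes by Lemma \ref{lem:q}, and its inverse is $e^H$.

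$ii)$ We have $\xb_q\subset Z_\la\subset\vb_q$. By Lemma \ref{lem:core} we may assume that $q\ne Q(\la)$. Let $n=|w|$, and let $Y\subset\vb_q$ be transitive with entropy $\log\la$. If neither $w^+$ nor $\ov{w^+}$ occurs in $Y$, then all words of length $n$ in $Y$ lie between $\ov w$ and $w$. So $Y\subset Z_\la$ and $Y=Y_\la$.

Suppose that one of them occurs. By $i)$, in $\vb_q$ the word $w^+\ov w^{\,j}$ can be followed only by the blocks $\ov w$ and $\ov{w^+}$. Likewise $\ov{w^+}w^j$ can be followed only by $w$ and $w^+$. By transitivity, $Y$ lies in the irreducible sofic shift $S$ defined by these rules, whose entropy is at most $(\log2)/n$. Therefore $\la^n\le2$.

We claim that $\la=2$. If $\la<2$, the orbit of $\frac12$ can return to $\frac12$ only by way of the turning point of the tent map $f$, so $f^n$ fixes the turning point. Then $n$ is a multiple of $p$, and $n\ne p$ because the turning point of a tent map of slope $\la^p>1$ is not fixed. This gives $\la^n\ge\la^{2p}>2$, a contradiction.

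For even $M$ the slope $2$ is regular, so $M=2k+1\ge3$ and $w=k+1$. Now $S$ has entropy $\log2$, and its proper subshifts have smaller entropy. Hence $Y=S$. Finally, $S\subset\vb_q$ if and only if $\al(q)=(k+2)k^\f$.

$iii)$ Let $\la_T=\sqrt2$ for odd $M$ and $\la_T=2$ for even $M$. Direct computation gives $Q(\la_T)=q_T$. If $q=Q(\la)>q_T$, then $\la>\la_T$, so $K=[-\frac12,\frac12]$. Hence $\vb_q=Z_\la=Y_\la$ is transitive and $q\in\I$. Conversely, let $q\in\I$. Then $q$ is not the exceptional base of $ii)$, and $\vb_q$ is transitive. So $\al(q)\in\vb_q=Y_\la$, which forces $\al(q)\lle a(\la)$ and $q=Q(\la)$.
\end{proof}

\section{The specification property and synchronisation of $(\xb_q,\si)$}\label{sec:spec}

\noindent In this section $\la$ is fixed, $a=a(\la)$, and $g_n$ and $s_n$ refer to $Y_\la$. For $w\in\La(Z_\la)$ let $F(w)=T^{|w|}I(w)$.

\begin{lemma}\label{lem:follower}
We have $|F(w)|\ge\Delta_{|w|}$. If $w$ ends with $a_1\ldots a_j$, then $|F(w)|\le\delta_j$.
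\end{lemma}
\begin{proof}
For a digit $d$ we have $F(wd)=(\la F(w)-e(d))\cap I$. By induction, $F(w)=(-\ph_i,\ph_j)$ for some $0\le i,j\le|w|$. At each step either the length is multiplied by $\la$, or the new interval has an endpoint $\pm\frac12$. In the second case its length is one of $\delta_0,\ldots,\delta_{|w|+1}$. This proves the first claim. The second follows from $F(w)\subset F(a_1\ldots a_j)\subset(-\frac12,\ph_j)$.
\end{proof}

\begin{proposition}\label{pr:gap}
For each $\ep>0$ there are $c,C>0$ such that, for all $n$,
\begin{equation}\label{eq:gap}
\min\set{\log_\la(1/\Delta_n),\,c\la^n}-C\le g_n\le(1+\ep)\log_\la(1/\Delta_{n+C_*})+C.
\end{equation}
If $\la>\sqrt2$, the same bounds hold for $s_n$. If moreover $Y_\la=Z_\la$, then for large $n$
\begin{equation}\label{eq:gap2}
\log_\la(1/\Delta_n)-C\le s_n\le(1+\ep)\log_\la(1/\Delta_n)+C.
\end{equation}
\end{proposition}
\begin{proof}
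Let $u,v\in\La_n(Y_\la)$, and extend $u$ to $u'=u_*yu$ as in Lemma \ref{lem:core}. Then $|F(u')|\ge\Delta_{n+C_*}$. By Lemma \ref{lem:cover}, $T^kF(u')$ meets $I(v)$ in an interval for some $k$ not exceeding the right side of \eqref{eq:gap}. So $u'zv\in\La(Z_\la)$ for some $z$ of length $k$, and $uzv\in\La(Y_\la)$ by Lemma \ref{lem:core}. If $p=1$, one $k$ serves for all $u$ and $v$. If $Y_\la=Z_\la$, we may take $u'=u$.

For the lower bounds, choose $j\le n$ with $\delta_j=\Delta_n$, and choose $u\in\La_n(Y_\la)$ ending with $a_1\ldots a_j$. This is possible because $T(K)=K$. Since $f$ is continuous and $\la$-Lipschitz, $T^kF(u)$ lies in two intervals of length at most $\la^k\Delta_n$. The intervals $I(v)$ with $|v|=n$ which meet $T^kF(u)$ therefore have total length at most $2\la^k\Delta_n+4\la^{-n}$. The intervals $I(v)$ with $v\in\La_n(Y_\la)$ cover $K$, so
\[
|K|\le\sum_{k=0}^{g_n}\bigl(2\la^k\Delta_n+4\la^{-n}\bigr)\qquad\text{and}\qquad|K|\le2\la^{s_n}\Delta_n+4\la^{-n}.
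\]
These inequalities give the lower bounds.
\end{proof}

\begin{corollary}\label{cor:spec}
$Y_\la$ has almost specification if and only if some prefix of $\ov a$ is not a factor of $a$. If $\la>\sqrt2$, this is also equivalent to specification.
\end{corollary}
\begin{proof}
By Proposition \ref{pr:gap}, both properties are equivalent to $\inf_n\delta_n>0$. The interval $I(\ov{a_1\ldots a_k})$ has the form $(-\frac12,-\frac12+\eta_k)$ with $0<\eta_k\le\la^{-k}$. If $\si^n(a)$ begins with $\ov{a_1\ldots a_k}$, then $\delta_n\le\eta_k$. Conversely, $\delta_n<\eta_k$ implies that $\si^n(a)$ begins with this word.
\end{proof}

The next argument adapts \cite[Section 5]{AB} to $Y_\la$.

\begin{proposition}\label{pr:sync}
$Y_\la$ is synchronised if and only if the orbit of $a$ is not dense in $Y_\la$.
\end{proposition}
\begin{proof}
Suppose that $y\in\La(Y_\la)$ is not a factor of $a$. Joining $y$ to $\ov y$ gives a word $z\in\La(Y_\la)$ which is a factor of neither $a$ nor $\ov a$. Let $uz,zv\in\La(Y_\la)$, and extend $uz$ to $u'z\in\La(Z_\la)$ with $u'$ beginning with $u_*$. Each suffix of $u'z$ which contains the final $z$ lies strictly between the corresponding prefixes of $\ov a$ and $a$. So $u'zv\in\La(Z_\la)$ by Theorem \ref{th:classical}, and $uzv\in\La(Y_\la)$ by Lemma \ref{lem:core}. Thus $z$ is synchronising.

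Now suppose that every word of $Y_\la$ is a factor of $a$, and let $z\in\La(Y_\la)$. As $I(z)\cap K$ has positive length, $z$ has two extensions $zv\prec zv'$ of equal length in $\La(Y_\la)$. Choose $u$ such that $uzv$ is a prefix of $a$. Then $uz$ and $zv'$ lie in $\La(Y_\la)$, but $uzv'$ exceeds the prefix of $a$ of the same length. So $z$ is not synchronising.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:1}}]
Let $\la=e^{H(q)}$. Specification implies transitivity, so $i)$ follows from Proposition \ref{pr:model} $iii)$, Corollary \ref{cor:spec} and \eqref{eq:gap2}. The formula for $\delta_j$ holds because $\ph_j=\sum_ie(a_{j+i})\la^{-i}$ and $\frac12=\sum_ie(a_i)\la^{-i}$.

If $q\notin\B$, then $\la$ is critical and $\delta_n$ takes finitely many values, so $g_n$ is bounded. If $q\in\B$, then $\al(q)=a(\la)$, and Corollary \ref{cor:spec} and Proposition \ref{pr:sync} apply. This proves $ii)$. Part $iii)$ follows from Lemma \ref{lem:core} and Corollary \ref{cor:spec}.
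\end{proof}

\section{Dependence on the slope}\label{sec:slope}

\noindent An \emph{$n$-cylinder} is a maximal set of slopes on which $a_1\ldots a_n$ is constant. We write $\om_n(\la)$ for the one containing $\la$. By Lemma \ref{lem:a}, the $n$-cylinders are the intervals $(\xi,\xi']$ into which the critical slopes of order at most $n$ divide $(1,M+1]$. On each of them $\ph_n$ is a polynomial. If $\xi$ is critical of order $j$, then $\ph_j(\xi+)=-\frac12$.

\begin{lemma}\label{lem:local}
Let $\la_0\in\Reg$ and let $m$ satisfy $\la_0^m>6$. For every sufficiently small interval $W=[\la_-,\la_+]$ with $\la_0$ in its interior, there are $C$ and $n_0$ such that the following hold for $n\ge n_0$.
\begin{enumerate}[$i)$]
\item $C^{-1}\la^n\le\ph_n'(\la)\le C\la^n$ on $\om\cap W$, for every $n$-cylinder $\om$.
\item $|\om\cap W|\le C\la^{-n}$ for every $n$-cylinder $\om$ and every $\la\in\om\cap W$.
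\item An interval $U\subset W$ meets at most $C\bigl(3^{n/m}+|U|(\sup U)^n\bigr)$ of the $n$-cylinders.
\item $\sum_\om\la_\om^{-n}\le C$, where $\om$ runs over the $n$-cylinders meeting $W$ and $\la_\om=\inf(\om\cap W)$.
\item If $\xi<\la$ lie in $W$ and $\xi$ is critical of order at most $n$, then $\Delta_n(\la)\le C\la^n(\la-\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $\ph_{n+1}'=\la\ph_n'+\ph_n$ we obtain
\[
\ph_n'(\la)=\la^{n-1}\sum_{k<n}\ph_k(\la)\la^{-k}.
\]
This gives the upper bound in $i)$ for every $n$. By Theorem \ref{th:classical}, $h_{\la_0}\ge0$, and $h_{\la_0}(x)\to1$ as $x\nearrow\frac12$. Hence
\[
\sum_{k\ge0}\ph_k(\la_0)\la_0^{-k}=\tfrac12\int_Ih_{\la_0}>0.
\]
The series converges uniformly near $\la_0$, and each term is continuous at $\la_0$. This gives the lower bound in $i)$.

Since $|\ph_n(\om)|\le1$, it follows that $|\om\cap W|\le C\la_\om^{-n}$. So $n|\om\cap W|$ is bounded, and the values of $\la^n$ on $\om\cap W$ are uniformly comparable. This proves $ii)$.

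For $iii)$, let $\gamma$ be the least length of $I_{\la_0}(v)$ for $v\in\La_m(Z_{\la_0})$. We take $W$ so small that $\la_-^m\ge6$ and $a_1\ldots a_m$ is constant on $W$. Then $\La_m(Z_\la)$ does not depend on $\la\in W$. The endpoints of $I_\la(v)$ are continuous in $\la$, so we may also assume that they are within $\gamma/2$ of those of $I_{\la_0}(v)$.

Let $\om$ be an $n$-cylinder, $\la\in\om\cap U$ and $v=a_{n+1}(\la)\ldots a_{n+m}(\la)$. Then $\ph_n(\la)$ lies in the closure of $I_\la(v)$. So $I_{\la_0}(v)$ is within distance $\gamma/2$ of the interval $\ph_n(\om\cap U)$, which leaves at most $3+|\ph_n(\om\cap U)|/\gamma$ possibilities for $v$. If $N_n$ is the number of $n$-cylinders meeting $U$, summing over $\om$ gives
\[
N_{n+m}\le3N_n+C|U|(\sup U)^n.
\]
Iterating this inequality proves $iii)$, because $(\sup U)^m\ge6$.

For $iv)$, divide $W$ into at most $n|W|+1$ intervals of length at most $1/n$. On each of them $\la^n$ varies by a factor of at most $e$. By $iii)$, each contributes $O(2^{-n/m}+1/n)$ to the sum.

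For $v)$, let $\xi'\ge\xi$ be the left endpoint of $\om_n(\la)$, and let $j\le n$ be its order. Then $\delta_j(\la)=\int_{\xi'}^\la\ph_j'\le C\la^n(\la-\xi)$.
\end{proof}

By $ii)$, the cylinders $\om_n(\la_0)$ shrink to $\la_0$. Their left endpoints are critical slopes whose orders tend to infinity. If such an endpoint has order $N$, it is also the left endpoint of $\om_N(\la_0)$.

We can now pass from the dimension of a set of slopes to that of the corresponding set of bases.

\begin{proposition}\label{pr:transfer}
Suppose that $E\subset\Reg$ satisfies $\dimh(E\cap U)=\kappa$ for every non-empty open interval $U\subset(1,M+1)$. Then $\dimh(Q(E)\cap J)=\kappa D(J)$ for every open interval $J$ meeting $\B$.
\end{proposition}
\begin{proof}
Let $\la_0$, $m$ and $W$ be as in Lemma \ref{lem:local}, and put $q_\pm=Q(\la_\pm)$. Suppose that $\la,\la'\in W$ have sequences which first differ at position $n$. Then $|\la-\la'|\le C\la_-^{-n}$ by Lemma \ref{lem:local} $ii)$, and $|Q(\la)-Q(\la')|\ge C^{-1}q_+^{-n}$ by Lemma \ref{lem:q}. So $Q^{-1}$ is H\"older on $Q(W)$ with exponent $\log\la_-/\log q_+$.

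On the other hand, an interval $U\subset W$ with $\la_+^{-n-1}<|U|\le\la_+^{-n}$ meets $O(3^{n/m})$ of the $n$-cylinders. By Lemma \ref{lem:q}, $Q(U)$ is covered by $O(3^{n/m})$ sets of diameter $O(q_-^{-n})$. Applying this to covers of $E\cap W$, and using the H\"older estimate for the lower bound, we obtain
\[
\kappa\,\frac{\log\la_-}{\log q_+}\le\dimh Q(E\cap W)\le\frac{\kappa\log\la_++m^{-1}\log3}{\log q_-}.
\]
If $m$ is large and then $W$ is small, both bounds are as close as we wish to $\kappa H(q_0)/\log q_0$, where $q_0=Q(\la_0)$. The set $\set{\la\in\Reg:Q(\la)\in J}$ is covered by countably many such intervals $W$, each chosen for a point of this set and with $Q(W)\subset J$. Taking the supremum proves the claim. The base $M+1$ does not affect $D(J)$, since it is not isolated in $\B$.
\end{proof}

\section{Typical bases}\label{sec:typical}

\begin{proposition}\label{pr:generic}
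The map $\la\mapsto\mu_\la$ is continuous at regular slopes. For Lebesgue almost every $\la$, the sequence $a(\la)$ is generic for $\mu_\la$.
\end{proposition}
\begin{proof}
Fix $\la_0\in\Reg$, a word $y$ and $\ep>0$. By Lemma \ref{lem:a}, $\bigcap_{\la>\la_0}Z_\la=Z_{\la_0}$. Entropy is upper semicontinuous, and $\mu_{\la_0}$ is the only measure of maximal entropy on $Z_{\la_0}$. So there are $\la_1>\la_0$ and $\kappa<\log\la_0$ such that every invariant measure $\mu$ on $Z_{\la_1}$ with $|\mu[y]-\mu_{\la_0}[y]|\ge\ep$ has entropy less than $\kappa$.

Choose $W$ as in Lemma \ref{lem:local}, with $\la_+\le\la_1$ and $\log\la_->\kappa$. Then $|\mu_\la[y]-\mu_{\la_0}[y]|<\ep$ on $W$, which proves continuity. By Lemma \ref{lem:mis}, for large $n$ there are at most $e^{\kappa n}$ words in $\La_n(Z_{\la_1})$ in which the frequency of $y$ differs from $\mu_{\la_0}[y]$ by $\ep$ or more. The slopes $\la\in W$ for which $a(\la)$ begins with such a word have measure at most $Ce^{\kappa n}\la_-^{-n}$.

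By the Borel--Cantelli lemma, for almost every $\la\in W$ all limiting frequencies of $y$ in $a(\la)$ lie within $2\ep$ of $\mu_\la[y]$. We cover $\Reg$ by countably many such intervals, and let $y$ and $\ep$ run over countable sets.
\end{proof}

\begin{proposition}\label{pr:log}
For Lebesgue almost every $\la$, we have $\log(1/\Delta_n)/\log n\to1$.
\end{proposition}
\begin{proof}
We work in an interval $W$ given by Lemma \ref{lem:local}, and fix $\tau\in(0,1)$. By parts $i)$ and $iv)$ of that lemma, the set $\set{\la\in W:\delta_n(\la)<t}$ has measure $O(t)$, uniformly in $n\ge n_0$. So almost surely $\delta_n\ge n^{-1-\tau}$ for all large $n$. This gives the upper bound.

For the lower bound, let $N$ be large and put $t=N^{\tau-1}$. Let $U\subset W$ be an interval with $|U|\ge3C\la_-^{-N}$. Take the least $n\ge n_0$ with $C(\inf U)^{-n}<|U|/2$. Then $n\le N$. By minimality, $(\inf U)^n|U|$ and $n|U|$ are bounded, so $\la^n=O(1/|U|)$ on $U$.

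By Lemma \ref{lem:local} $ii)$, the left half of $U$ does not lie in one $n$-cylinder. Hence it contains a critical slope $\xi$ of order at most $n$. By Lemma \ref{lem:local} $v)$, there is a constant $c\in(0,\frac12)$, independent of $U$ and $N$, such that $\Delta_N\le t$ on $(\xi,\xi+ct|U|)$. So if $U$ is divided into $\ell=\lceil3/(ct)\rceil$ equal parts, then $\Delta_N\le t$ on one of them.

Starting from $W$, we can repeat this subdivision at least $c'N/\log N$ times before the intervals become shorter than $3C\la_-^{-N}$. Hence the set $\set{\la\in W:\Delta_N>t}$ has measure at most
\[
|W|\,(1-1/\ell)^{c'N/\log N}\le|W|\exp(-c''N^\tau/\log N),
\]
for some $c',c''>0$. This is summable in $N$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

Put $\Theta(\la)=\limsup_ng_n/n$. By \eqref{eq:gap},
\begin{equation}\label{eq:theta}
\Theta(\la)=\limsup_{n\to\f}\frac{\log_\la(1/\Delta_n)}n=\limsup_{n\to\f}\frac{\log_\la(1/\delta_n)}n.
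\end{equation}

\begin{proposition}\label{pr:baire}
For a residual set of $\la\in\Reg$, the orbit of $a(\la)$ is dense in $Y_\la$ and $\Theta(\la)=\f$.
\end{proposition}
\begin{proof}
Both $a(\la)$ and $\mu_\la$ are continuous on $\Reg$. So the slopes for which $\mu_\la$ is a limit point of the empirical measures of $a(\la)$ form a $G_\delta$ subset of $\Reg$. This set is dense by Proposition \ref{pr:generic}. For these slopes the orbit closure of $a(\la)$ contains the support of $\mu_\la$, which is $Y_\la$.

For each $k$, the set $\bigcup_{n\ge k}\{\la\in\Reg:\delta_n(\la)<e^{-n^2}\}$ is open in $\Reg$. It is dense, because critical slopes $\xi$ of large order $n$ accumulate at every regular slope, and $\delta_n(\xi+)=0$. On the intersection of these sets, $\Theta=\f$ by \eqref{eq:theta}.
\end{proof}

\section{Hausdorff dimension of the classes $\D_3$, $\D_4$, $\D_5$}\label{sec:hd}

\subsection{The growth rate of the gaps}

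\begin{proposition}\label{pr:spectrum}
For every $\theta\in[0,\f]$, the set $\set{\la\in\Reg:\Theta(\la)=\theta}$ has dimension $1/(1+\theta)$ in every non-empty open subinterval of $(1,M+1)$.
\end{proposition}
\begin{proof}
The case $\theta=0$ follows from Proposition \ref{pr:log}. Let $W$ be as in Lemma \ref{lem:local}, and let $\theta'>0$. In an $n$-cylinder $\om$, the slopes $\la\in W$ with $\delta_n(\la)<\la^{-\theta'n}$ lie in an interval of length at most $C\la_\om^{-(1+\theta')n}$. By Lemma \ref{lem:local} $iv)$,
\[
\sum_{n\ge n_0}\sum_\om\la_\om^{-t(1+\theta')n}<\f\qquad\text{whenever }t(1+\theta')>1.
\]
In view of \eqref{eq:theta}, this shows that $\dimh\set{\la\in W:\Theta(\la)>\theta'}\le1/(1+\theta')$. The upper bound follows for every $\theta$, including $\theta=\f$.

Now let $0<\theta<\f$ and $\kappa=1/(1+\theta)$. For each critical $\xi\in W$ of order $n\ge n_0$, put
\[
r_\xi=(2C\xi^{-n})^{1+\theta}\qquad\text{and}\qquad B_\xi=(\xi,\xi+2r_\xi).
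\]
Let $\la$ be a regular slope in the interior of $W$. For infinitely many $n$, the left endpoint $\xi$ of $\om_n(\la)$ lies in $W$ and has order $n$. Then $0<\la-\xi\le C\xi^{-n}$, so for large $n$ the slope $\la$ is within $r_\xi^\kappa$ of the centre of $B_\xi$. Theorem \ref{th:mtp} gives $\mathcal H^\kappa(W\cap\limsup B_\xi)=\f$.

For $\la\in W\cap B_\xi$, Lemma \ref{lem:local} $v)$ gives $\Delta_n(\la)=O(\la^nr_\xi)=O(\la^{-\theta n})$, since $nr_\xi$ is bounded. So $\Theta\ge\theta$ on $W\cap\limsup B_\xi$. The set $\set{\la\in W:\Theta(\la)>\theta}$ is a countable union of sets of dimension less than $\kappa$. Hence $\set{\la\in W\cap\Reg:\Theta(\la)=\theta}$ has infinite $\mathcal H^\kappa$-measure.
\end{proof}

\subsection{Construction of bases in $\D_3$ and $\D_4$}
For $\D_4$ we need sequences which contain every prefix of their own reflection and yet have a non-dense orbit. We insert these prefixes at sparse positions, so that the orbit closure has too little entropy to be all of $\xb_q$.

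\begin{proposition}\label{pr:construction}
Let $\la_0\in\Reg$ and $q_0=Q(\la_0)$. In every neighbourhood of $q_0$, both $\D_3$ and $\D_4$ have dimension at least $H(q_0)/\log q_0$.
\end{proposition}
\begin{proof}
Let $W=[\la_-,\la_+]$ be a small neighbourhood of $\la_0$, and put $q_+=Q(\la_+)$. Choose $N\ge2$ such that the closure of $\om_N(\la_0)$ lies in $W$ and its left endpoint $\xi$ has order $N$. Write $a(\xi)=w^\f$ with $|w|=N$. Then $a(\la_0)$ begins with $u=w^+$, and $Z_\xi$ consists of the sequences whose factors of length $N$ lie between $\ov w$ and $w$.

\smallskip
\noindent\emph{Step 1: a graph.} Let $\Gamma$ be the graph with vertex set $\La_{N-1}(Z_\xi)$ and edge set $\La_N(Z_\xi)$, where an edge leads from its prefix to its suffix. By Theorem \ref{th:classical} $i)$, $\La_{N-1}(Z_\xi)=\La_{N-1}(Z_{\la_0})$. So we may add the two \emph{special} edges $u$ and $\ov u$, which gives a graph $\Gamma^+$. A path $P$ with $|P|$ edges spells a word of length $|P|+N-1$. We compare paths through their words, and reflection acts on both graphs.

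Let $v=w_1\ldots w_{N-1}$ be the initial vertex of $u$. By Lemma \ref{lem:cover} for the slope $\xi$, from every vertex there are paths in $\Gamma$ to $v$ and to $\ov v$. At least $|I_\xi(v)|\xi^n$ paths of length $n$ in $\Gamma$ start at $v$, and each can be closed up at $v$ in a bounded number of steps. So for any $\kappa\in(0,\log\xi)$ there is a family $\mathcal F$ of loops at $v$ in $\Gamma$, of a common length $L$, with $\#\mathcal F\ge e^{\kappa L}$.

Fix two loops $l^-\prec l^+$ in $\mathcal F$, a path $r$ in $\Gamma$ from $v$ to $\ov v$, and a path $t$ in $\Gamma$ from the end of $u$ to $v$. After appending $l^-$ or $l^+$ to $t$, we may assume that the word of $ut$ is not a prefix of $u\ov w^{\,\f}$. Since $\ov w^{\,\f}$ is the least element of $Z_\xi$, this word is then larger than the corresponding prefix of $u\ov w^{\,\f}$. By Lemma \ref{lem:a}, there is $\la_*>\xi$ such that every sequence beginning with the word of $ut$ is $\succ a(\la_*)$.

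Let $\Sigma^{(m)}$ be the subshift spelled by the paths in $\Gamma^+$ whose special edges are at least $m$ apart. These subshifts decrease to the one given by paths with at most one special edge, and that subshift has entropy $\log\xi$. Fix $m_0\ge N$ with
\begin{equation}\label{eq:sparse}
h_{\rm top}(\Sigma^{(m_0)})<\log\la_*.
\end{equation}

\smallskip
\noindent\emph{Step 2: two families of sequences.} The first family consists of the sequences spelled by $ut$ followed by an arbitrary infinite concatenation of loops from $\mathcal F$.

For the second family we define loops $P_k=R_kl^+$ and $P_k'=R_kl^-$ at $v$ by
\[
R_0=ut,\qquad R_{k+1}=P_k\,G_k\,r\,\ov{P_k'}\,\ov r.
\]
Here $G_k$ is an arbitrary concatenation of $m_k$ loops from $\mathcal F$, and $m_k=m_0+k|P_k|$. The lengths $|P_k|$ do not depend on these choices. The paths $P_k$ converge to an infinite path, and the second family consists of the sequences spelled by such limits.

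Consecutive special edges of the limit path are at least $m_0$ apart. Induction on $k$ also gives the following property.
\begin{itemize}
\item[$(*)$] Every special edge of $P_k$ other than the first begins a copy of $P_j'$ or $\ov{P_j'}$ for some $j<k$. This copy is contained in $R_k$ and is preceded by at least $|P_j|+m_j$ edges.
\end{itemize}
Indeed, the special edges of $P_{k+1}$ lie in $P_k$ or in $\ov{P_k'}$. The first edge of $\ov{P_k'}$ begins $\ov{P_k'}$ itself, and its other special edges begin reflections of copies contained in $R_k$.

\smallskip
\noindent\emph{Step 3: each sequence $b$ of either family equals $a(\la)$ for some $\la\in\Reg\cap W$.} Let $i\ge1$. If the edge $b_{i+1}\ldots b_{i+N}$ is not special, it lies strictly between $\ov u$ and $u$. If it is special, we use $(*)$ together with $P_j'\prec P_j$. In either case $\ov b\prec\si^i(b)\prec b$. So $b$ is not periodic, and $b=\al(q)$ for some $q\in\vl$.

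Put $\la=e^{H(q)}$. From $b\succ a(\la_*)$ we get $\la\ge\la_*>\xi$. Since also $a(\la)\lle b$, the sequence $a(\la)$ begins with $u$. Thus $\la\in\om_N(\la_0)\subset W$.

Suppose that $\la$ is critical of order $n$, with $a(\la)=z^\f$ and $|z|=n$. Then $b\ne a(\la)$. By Proposition \ref{pr:model} $i)$, $b$ begins with $z^+$ and $b\lle z^+\ov z^{\,\f}$. As $b$ and $a(\la)$ share their first $N$ digits, $n>N$. Moreover $\ov b\lle\si^n(b)\lle\ov z^{\,\f}$, so $\si^n(b)$ and $\ov b$ share their first $n-1$ digits. In particular the edge $b_{n+1}\ldots b_{n+N}$ is $\ov u$.

This is impossible in the first family. In the second family, $(*)$ shows that $\si^n(b)$ begins with the word of some $\ov{P_j'}$ with $|P_j|+N\le n$. That word has length at most $n-1$ and is not a prefix of $\ov b$, a contradiction. Hence $\la$ is regular, $b=a(\la)$ and $q=Q(\la)\in\B$.

\smallskip
\noindent\emph{Step 4: the classes.} In the first family $\ov u$ is not a factor of $b$, so $q\in\D_3$ by Corollary \ref{cor:spec}. In the second family $b$ contains the word of $\ov{R_k}$ for every $k$, so $q\notin\D_3$. However, the orbit of $b$ lies in $\Sigma^{(m_0)}$, and $Y_\la$ has entropy $\log\la\ge\log\la_*$. By \eqref{eq:sparse}, this orbit is not dense in $Y_\la$. So $q\in\D_4$ by Proposition \ref{pr:sync}.

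\smallskip
\noindent\emph{Step 5: the dimension.} Choose the arbitrary loops independently and uniformly from $\mathcal F$. This defines a probability measure on each family. Since $m_k/|P_k|\to\f$, all but $o(n)$ of the first $n$ edges belong to these loops. So the sequences with a given prefix of length $n$ have measure at most $e^{-(1-o(1))\kappa n}$.

By Lemma \ref{lem:q}, two of our bases at distance less than $C^{-1}q_+^{-n}$ have expansions with the same first $n$ digits. The mass distribution principle shows that each family gives a subset of $Q(W)$ of dimension at least $\kappa/\log q_+$. We let $\kappa\nearrow\log\xi$ and then shrink $W$ to $\la_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:2}}]
The measure $dH$ is the image of $d\la/\la$ under $Q$. So $iii)$ follows from Propositions \ref{pr:generic} and \ref{pr:log}, together with Lemma \ref{lem:core} $iii)$, Proposition \ref{pr:sync} and \eqref{eq:gap}.

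The map $Q$ is a homeomorphism from $\Reg$ onto $\B\setminus\set{M+1}$, and this set has countable complement in the Cantor set $\ov\B$. So $iv)$ follows from Propositions \ref{pr:baire} and \ref{pr:sync}. Part $ii)$ follows from Propositions \ref{pr:spectrum} and \ref{pr:transfer}.

Proposition \ref{pr:transfer} with $\kappa=1$ gives $\dimh(\B\cap J)=D(J)$. It also gives $\dimh(\D_5\cap J)=D(J)$, because $Q^{-1}(\D_5)$ has full Lebesgue measure. Proposition \ref{pr:construction} gives the lower bounds for $\D_3$ and $\D_4$, which proves $i)$. Finally, $s_n$ satisfies \eqref{eq:gap} when $\la>\sqrt2$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
By Proposition \ref{pr:model} $iii)$, every $q\in\B$ with $q>q_T$ lies in $\I$, and $\vb_q=\xb_q$ is mixing. The other elements of $\I$ above $q_T$ come from critical slopes, so they form a countable set. The first claim now follows from Theorem \ref{th:2} $i)$, and $D(J)=1$ when $M+1\in J$.

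Only countably many $q\in\vl\setminus\B$ give a transitive subshift, and the rest lie in $\C_5'$. Also $\D_5\subset\C_5'$, and $\D_5$ has the same dimension as $\B$ in every open interval. This proves the last claim.
\end{proof}

\section{Final comments and open questions}

\noindent The restriction $q>q_T$ in Theorem \ref{th:1} $i)$ cannot be relaxed to $q\ge q_T$. For even $M$, the base $q_T$ has slope $2$, and $\delta_n=\frac12$ for all $n\ge1$. Hence $\vb_{q_T}=Y_2$ has specification, although $\al(q_T)$ is not irreducible.

Proposition \ref{pr:model} and Theorem \ref{th:1} give the condition for synchronisation requested in \cite[Question 7.2 $iii)$]{AB}. They also give an exact criterion for the specification property considered in part $ii)$ of that question. In particular, for odd $M$ no subshift $\xb_q$ with $q\le q_T$ has specification, since none of them is mixing.

Theorem \ref{th:2} $ii)$ concerns only the upper growth rate of the gaps, and our argument does not control the lower one.

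\begin{question}
Given $\theta'\le\theta$, what is the Hausdorff dimension of the set of $q\in\B\cap J$ with $\liminf_ng_n(q)/n=\theta'$ and $\limsup_ng_n(q)/n=\theta$?
\end{question}

\end{document}
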